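\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{conjecture}[proposition]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{setting}[proposition]{Setting}

\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ua}{\overline{\alpha}}
\newcommand{\la}{\underline{\alpha}}
\DeclareMathOperator{\divi}{div}

\numberwithin{equation}{section}

\begin{document}

\title[On arithmetic degrees of pseudo-automorphisms]{On arithmetic degrees of pseudo-automorphisms of threefolds}
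\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a pseudo-automorphism of a $\QQ$-factorial projective threefold over $\Qb$, for instance any birational self-map of a Calabi--Yau threefold. We prove that the arithmetic degree of $f$ exists at every point with well-defined orbit and is an algebraic integer, as conjectured by Kawaguchi and Silverman. For a Zariski dense orbit it equals $\lambda_1(f)$ or $\lambda_2(f)/\lambda_1(f)$. We also prove that heights grow exponentially along every Zariski dense orbit of an arbitrary birational self-map of a normal projective threefold with $\lambda_1(f)<\lambda_2(f)$. The dynamical Mordell--Lang conjecture is not assumed.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a dominant rational self-map of a projective variety $X$ over $\Qb$. The dynamical degrees $\lambda_p(f)$ describe how fast the degrees of the iterates of $f$ grow. They exist as limits because degree sequences are submultiplicative up to a constant. The arithmetic degree describes how fast heights grow along a single orbit. No such submultiplicativity is available for heights, and the existence of the limit is an open problem.

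\begin{definition}[{\cite{KS16a}}]
Let $h\geq 1$ be a logarithmic Weil height associated with an ample divisor on $X$. Let $X_f(\Qb)$ be the set of points whose forward orbit never meets the indeterminacy locus of $f$. For $x\in X_f(\Qb)$, put
\[
\la_f(x)=\liminf_{n\to\infty}h(f^n(x))^{1/n},\qquad
\ua_f(x)=\limsup_{n\to\infty}h(f^n(x))^{1/n}.
\]
These numbers do not depend on $h$. If they agree, their common value $\alpha_f(x)$ is the \emph{arithmetic degree} of $f$ at $x$.
\end{definition}

Kawaguchi and Silverman made the following predictions, among others.

\begin{conjecture}[{\cite{KS16a}}]\label{ksc}
Let $x\in X_f(\Qb)$.
\begin{enumerate}
\item The arithmetic degree $\alpha_f(x)$ exists.
\item It is an algebraic integer.
\item If the orbit of $x$ is Zariski dense, then $\alpha_f(x)=\lambda_1(f)$.
\end{enumerate}
\end{conjecture}

They proved (1) and (2) for morphisms \cite{KS16b}. For rational maps, Matsuzawa proved the inequality $\ua_f(x)\leq\lambda_1(f)$ in \cite{Ma20}. In \cite{Ma24} he proved (1) for \emph{generic} orbits, that is, infinite orbits which meet every proper closed subset in a finite set. Matsuzawa and Wang \cite{MW24} obtained lower bounds along generic orbits of cohomologically hyperbolic maps, and showed that (2) fails in general. The assertion that every Zariski dense orbit is generic is a form of the dynamical Mordell--Lang conjecture, which is open for birational self-maps of Calabi--Yau threefolds. For results on irregular varieties, see \cite{CLO22}.

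We settle (1) and (2) for the following class of maps in dimension three.

\begin{definition}
A birational self-map $f$ of a normal projective variety is a \emph{pseudo-automorphism} if neither $f$ nor $f^{-1}$ contracts a divisor.
\end{definition}

\begin{theorem}\label{main1}
Let $X$ be a normal $\QQ$-factorial projective threefold over $\Qb$ and let $f$ be a pseudo-automorphism of $X$. Then for every $x\in X_f(\Qb)$, the arithmetic degree $\alpha_f(x)$ exists and is an algebraic integer. If the orbit of $x$ is Zariski dense, then
\[
\alpha_f(x)=\lambda_1(f)\qquad\text{or}\qquad \alpha_f(x)=\frac{\lambda_2(f)}{\lambda_1(f)}.
\]
\end{theorem}

If $X$ has $\QQ$-factorial terminal singularities and $K_X$ is nef, then every birational self-map of $X$ is a pseudo-automorphism by \cite[Corollary~3.54]{KM98}. Thus Theorem~\ref{main1} covers all birational self-maps of minimal threefolds. Its last assertion is the analogue of a theorem of Song, Xie and Yang \cite{SXY25} on surjective endomorphisms.

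\begin{example}[{\cite[Section~6]{Og14}}]
A general complete intersection $X$ of divisors of bidegrees $(1,1)$, $(1,1)$ and $(2,2)$ in $\PP^3\times\PP^3$ is a Calabi--Yau threefold. The product $f$ of the covering involutions of its two projections is a pseudo-automorphism which is not a morphism, and $\lambda_1(f)=\lambda_2(f)=17+12\sqrt2$. By Theorem~\ref{main1}, the sequence $h(f^n(x))^{1/n}$ converges for every $x\in X_f(\Qb)$. If the orbit is Zariski dense, the limit is $1$ or $17+12\sqrt2$.
\end{example}

One half of the proof works for all birational maps. It removes the genericity assumption from the lower bound of \cite{MW24} in the following case.

\begin{theorem}\label{main2}
Let $f$ be a birational self-map of a normal projective threefold $X$ over $\Qb$ with $\lambda_1(f)<\lambda_2(f)$. If $x\in X_f(\Qb)$ has Zariski dense orbit, then
\[
\la_f(x)\geq\frac{\lambda_2(f)}{\lambda_1(f)}>1.
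\]
\end{theorem}

\begin{remark}
We do not settle Conjecture~\ref{ksc}(3). Theorem~\ref{main1} gives it when $\lambda_2(f)<\lambda_1(f)$ or $\lambda_2(f)=\lambda_1(f)^2$. In the remaining cases the second value in Theorem~\ref{main1} is expected not to occur, but we cannot exclude it.
\end{remark}

The proofs use the recursive inequalities of Xie \cite{Xi24}, which were applied to heights in \cite{MX24}. They show that the growth rate of heights can drop only when the orbit enters a certain proper closed subset. Such visits have density zero. This alone does not give convergence, since a single visit can end one long period of growth and begin a long period with another rate.

In Section~\ref{sec:compare}, we bound the ratios of heights before and after these visits by intersection numbers on the subvarieties visited, and deduce Theorem~\ref{main2}. The same bounds show that long periods of fastest growth can end infinitely often only on a divisor whose backward images have abnormally small degrees. In Section~\ref{sec:slow}, we show that such a divisor comes from a curve or a surface on which $f$ induces an automorphism, so that a dense orbit meets it only finitely often. Theorem~\ref{main1} is proved in Section~\ref{sec:compute}.

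\section{Preliminaries}

Varieties are irreducible and, unless stated otherwise, defined over $\Qb\subset\CC$. We refer to \cite{La83} for heights and to \cite{La04} for positivity.

\subsection{Notation and conventions}

Let $f$ be a birational self-map of a projective variety $X$ of dimension $d$, and fix a very ample divisor $L$ on $X$. For a subvariety $V$, write $\deg V=(L^{\dim V}\cdot V)$. For $k\in\ZZ$, let $L_k$ be the pull-back of $L$ by $f^k$, taken on a smooth projective birational model of $X$ on which $f^k$ is a morphism. Any finitely many $L_k$ are nef and big divisors on a common model. Their intersection numbers are independent of the model, and do not change when the same integer is added to all indices. For $k\geq0$, set
\[
\deg_p(f^k)=(L_k^p\cdot L_0^{d-p}),\qquad
\lambda_p=\lambda_p(f)=\lim_{k\to\infty}\deg_p(f^k)^{1/k}.
\]
The limits exist, are birational invariants, and form a log-concave sequence with $\lambda_0=\lambda_d=1$; see \cite{DS05,Da20}. Thus the numbers $\ell_p=\log(\lambda_p/\lambda_{p-1})$ satisfy
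\[
\ell_1\geq\dots\geq\ell_d,\qquad \ell_1+\dots+\ell_d=0.
\]

We take $h$ to be $1$ plus the standard height for an embedding given by $L$. The domain of $f$ is covered by finitely many open sets on each of which $f$ is given by homogeneous polynomials. Hence there is a constant $C_0>1$ such that
\begin{equation}\label{eq:trivial}
h(f(y))\leq C_0h(y)\quad\text{whenever $f$ is defined at $y$.}
\end{equation}
It follows that $\la_f(x)$ and $\ua_f(x)$ can be computed by letting $n$ run through any arithmetic progression.

\subsection{Siu's inequality}

Siu's inequality \cite[Theorem~2.2.15]{La04} states that, for nef $\QQ$-divisors $A$ and $B$ on a projective variety of dimension $e$, the divisor $B-A$ is big if $(B^e)>e(A\cdot B^{e-1})$. In particular, there is a constant $C_1$ such that
\begin{equation}\label{eq:siu}
C_1\deg_1(f^k)L_0-L_k\quad\text{is big for all }k\geq0.
\end{equation}

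\begin{lemma}\label{lem:siu}
Let $W\subset X^s$ be a subvariety of dimension $e\geq1$. Let $A$ and $B$ be linear combinations, with non-negative real coefficients, of the pull-backs of $L$ by the projections. Let $h_A$ and $h_B$ be the same combinations of the pull-backs of $h$. If $t>0$ and
\[
(B^e\cdot W)>e\,t\,(A\cdot B^{e-1}\cdot W),
\]
then $h_B-th_A$ is bounded below on a non-empty Zariski open subset of $W$.
\end{lemma}

\begin{proof}
As $h\geq0$, we may slightly decrease the coefficients of $B$ and increase those of $tA$ so that they become rational. Then $(B-tA)|_W$ is big by Siu's inequality. So a positive multiple of it has a non-zero section, and its height is bounded below away from the zeros of that section.
\end{proof}

\subsection{Return times}

Let $x\in X_f(\Qb)$ have Zariski dense orbit, and write $x_n=f^n(x)$. Then
\begin{equation}\label{eq:ap}
\{x_{a+rj}\mid j\geq0\}\text{ is Zariski dense for all }a\geq0\text{ and }r\geq1.
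\end{equation}
Indeed, if its closure were a proper subset, then its images under $f^0,\dots,f^{r-1}$ would have dimension less than $d$ and would contain all $x_n$ with $n\geq a$.

We use two theorems of Bell, Ghioca and Tucker.

\begin{theorem}[{\cite{BGT15,BGT10}}]\label{thm:bgt}
Let $g$ be a rational self-map of a complex projective variety $Y$, let $y$ be a point with well-defined orbit, and let $Z\subset Y$ be Zariski closed. Put $S=\{n\geq0\mid g^n(y)\in Z\}$.
\begin{enumerate}
\item The set $S$ is the union of finitely many infinite arithmetic progressions and a set of density zero.
\item If $g$ is an automorphism, then $S$ is the union of finitely many infinite arithmetic progressions and a finite set.
\end{enumerate}
\end{theorem}

By (1) and \eqref{eq:ap}, a Zariski dense orbit visits a proper closed subset only along a set of times of density zero.

\section{Comparing heights along an orbit}\label{sec:compare}

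In this section we compare the heights of nearby points of an orbit, first outside a proper closed subset and then inside it.

\begin{setting}\label{setting}
Let $f$ be a birational self-map of a projective variety $X$ of dimension $1\leq d\leq3$, and let $x\in X_f(\Qb)$ have Zariski dense orbit. Put $x_n=f^n(x)$ and $h_n=h(x_n)$. Once a positive integer $m$ has been chosen, put
\[
s_j=\frac1m\log\frac{h_{(j+1)m}}{h_{jm}}\qquad(j\geq0).
\]
\end{setting}

The points $x_n$ are distinct and defined over one number field, so $h_n\to\infty$ by Northcott's theorem. By \eqref{eq:trivial}, we have $s_j\leq\log C_0$, and
\begin{equation}\label{eq:average}
\log\la_f(x)=\liminf_{J\to\infty}\frac1J\sum_{j<J}s_j,\qquad
\log\ua_f(x)=\limsup_{J\to\infty}\frac1J\sum_{j<J}s_j.
\end{equation}

\subsection{Heights outside a closed subset}

The two lemmas of this subsection are known. The first is a case of Matsuzawa's bound \cite{Ma20}, and the second is a form of Xie's inequality \cite{Xi24,MX24}. We include proofs, which are short in our setting.

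\begin{lemma}\label{lem:upper}
In Setting~\ref{setting}, we have $\ua_f(x)\leq\lambda_1$.
\end{lemma}

\begin{proof}
Fix $m$. By \eqref{eq:siu}, the inequality $h_{n+m}\leq 2C_1\deg_1(f^m)h_n$ holds for all large $n$ such that $x_n$ lies outside some proper closed subset. Hence $s_j\leq\frac1m\log(2C_1\deg_1(f^m))$ outside a set of density zero. Since the $s_j$ are bounded above, \eqref{eq:average} gives the same bound for $\log\ua_f(x)$. Now let $m\to\infty$.
\end{proof}

\begin{lemma}\label{lem:rec}
In Setting~\ref{setting}, let $1\leq r<d$ and $\eta>0$. Then there are positive integers $m$, $j_0$ and a proper closed subset $Z\subset X$ such that, for every $j\geq j_0$ with $x_{jm}\notin Z$,
\[
s_{j-1}>\ell_{r+1}+\eta\quad\Longrightarrow\quad s_j\geq\ell_r-\eta.
\]
\end{lemma}

\begin{proof}
Put
\[
\sigma=\frac{\ell_r+\ell_{r+1}}2,\qquad
\gamma=\frac{\ell_r-\ell_{r+1}}2=\min_p|\ell_p-\sigma|,\qquad
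\Sigma=\sum_{p=1}^d|\ell_p-\sigma|,
\]
and $B=e^{-\sigma m}L_m+e^{\sigma m}L_{-m}$. Since $\Sigma=2\log\lambda_r+(d-2r)\sigma$, we have
\[
(B^d)\geq e^{(d-2r)\sigma m}\deg_r(f^{2m})=e^{\Sigma m+o(m)}.
\]

We claim that $(L_0\cdot B^{d-1})\leq e^{(\Sigma-\gamma)m+o(m)}$. If $d=2$, its two terms have exponential growth rates $\ell_1-\sigma$ and $\sigma-\ell_2$. If $d=3$, then $(L_0\cdot L_m^2)=\deg_2(f^m)$ and $(L_0\cdot L_{-m}^2)=\deg_1(f^m)$, while \eqref{eq:siu} gives
\[
(L_0\cdot L_m\cdot L_{-m})\leq C_1\deg_1(f^m)(L_0^2\cdot L_{-m})=C_1\deg_1(f^m)\deg_2(f^m).
\]
So the three terms have growth rates at most
\[
(\ell_1-\sigma)+(\ell_2-\sigma),\qquad(\sigma-\ell_2)+(\sigma-\ell_3),\qquad(\ell_1-\sigma)+(\sigma-\ell_3).
\]
In both cases, each rate is bounded by the sum of $d-1$ of the numbers $|\ell_p-\sigma|$. This proves the claim.

Fix $m$ large. Apply Lemma~\ref{lem:siu} to the graph $W\subset X^3$ of $(f^{-m},\mathrm{id},f^m)$, with $A=L_0$ and $t=3e^{(\gamma-\eta)m}$. Let $Z$ be the image in the middle factor of the complement of the resulting open set. As $(x_{n-m},x_n,x_{n+m})\in W$ and $h_n\to\infty$, we get
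\[
e^{-\sigma m}h_{n+m}+e^{\sigma m}h_{n-m}\geq2e^{(\gamma-\eta)m}h_n
\]
for all large $n$ with $x_n\notin Z$. One of the two terms on the left is at least $e^{(\gamma-\eta)m}h_n$. For $n=jm$, this says that $s_j\geq\ell_r-\eta$ or $s_{j-1}\leq\ell_{r+1}+\eta$.
\end{proof}

When Lemma~\ref{lem:rec} has been applied, we call an index $j\geq0$ \emph{exceptional} if $j<j_0$ or $x_{jm}\in Z$. The exceptional indices have density zero.

\subsection{Heights inside a closed subset}

A sequence of points is \emph{generic} in a subvariety $V$ if all but finitely many of its terms lie in $V$, and each proper closed subset of $V$ contains only finitely many of them. Every sequence of distinct points has a subsequence which is generic in some subvariety: take a minimal closed set containing infinitely many terms.

In Setting~\ref{setting}, call an increasing sequence of integers $(n_i)$ \emph{adapted} if, for every $k\in\ZZ$, the sequence $(x_{n_i+k})_{i\gg0}$ is generic in some subvariety $V_k$. By a diagonal argument, every increasing sequence has an adapted subsequence.

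For an adapted sequence, each $V_k$ has positive dimension, and $f$ maps $V_k$ dominantly to $V_{k+1}$. So $\dim V_k$ is non-increasing in $k$. If $V_0\neq X$, then all $V_k$ are proper subvarieties, because $f$ is dominant. In that case they are also pairwise distinct, since $V_k=V_{k+r}$ with $r>0$ would contradict \eqref{eq:ap}.

\begin{lemma}\label{lem:visit}
Let $(n_i)$ be an adapted sequence in Setting~\ref{setting}. If $d=3$, assume that $X$ is normal. For $a,b\in\ZZ$, put
\[
\rho(a,b)=\liminf_{i\to\infty}\frac{h_{n_i+b}}{h_{n_i+a}}.
\]
Below, $c$ denotes a positive constant independent of $k\geq1$.
\begin{enumerate}
\item If $\dim V_a=\dim V_b$, then $\rho(a,b)>0$.
\item Suppose that $V_a\neq X$ and that $\dim V_{a+k}=\dim V_a$ for all $k$. Then $\rho(a,a+k)\geq c/\deg_1(f^k)$.
\item Suppose that $V_0\neq X$ and that $f^k\colon V_{-k}\dashrightarrow V_0$ is birational for all $k$. If $V_0$ is a curve, then $\rho(0,-k)\geq c$. If $V_0$ is a surface, then
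\[
\rho(0,-k)\geq c\,\frac{\deg V_{-k}}{\deg_2(f^k)}.
\]
\item Suppose that $h_{n_i+1}/h_{n_i}\to0$. Then $d=3$, the subvarieties $V_0,V_{-1},V_{-2},\dots$ are surfaces, and $\rho(0,-k)\geq c$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a finite set $S\subset\ZZ$, the tuples $(x_{n_i+k})_{k\in S}$ are generic in a subvariety $W\subset X^S$, which is a graph over $V_{\min S}$. Let $H_k$ be the pull-back of $L$ to $W$ by the projection with index $k$. Take $S=\{a,b\}$, where $\dim V_a=\dim V_b=e$. Then $H_a$ and $H_b$ are nef and big, and Lemma~\ref{lem:siu} gives
\begin{equation}\label{eq:rho}
\rho(a,b)\geq\frac{(H_b^e)}{e\,(H_a\cdot H_b^{e-1})}\geq\frac{\deg V_b}{e\,(H_a\cdot H_b^{e-1})}.
\end{equation}
This proves (1).

In (2) and (3), the projection $W\to V_a$ is birational, where $a=0$ in (3). If $e=1$, the last denominator in \eqref{eq:rho} is $\deg V_a$, and both assertions follow. If $e=2$, then $d=3$. Choose $q$ such that $V_a$ is a component of a member of $|qL|$. On a resolution of $f^{b-a}$, the strict transform of $V_a$ maps birationally onto $W$, and it is a component of an effective divisor in $|qL_0|$. Since $L_0$ and $L_{b-a}$ are nef,
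\[
(H_a\cdot H_b)\leq q\,(L_0^2\cdot L_{b-a}).
\]
The last intersection number is $\deg_1(f^k)$ if $b-a=k$, and $\deg_2(f^k)$ if $b-a=-k$. This proves (2) and (3).

In (4), we have $\dim V_1<\dim V_0$ by (1). In particular $V_0\neq X$. So $d=3$, the subvariety $V_1$ is a curve, and $V_0,V_{-1},\dots$ are prime divisors. As $X$ is normal and $f$ is birational, the maps $V_{-k}\dashrightarrow V_0$ are birational.

Take $S=\{-k,0,1\}$. On the surface $W$, the divisor $H_1$ is nef and numerically non-trivial with $(H_1^2)=0$, while $H_{-k}$ and $H_0$ are nef and big. So $(H_{-k}\cdot H_1)$ and $(H_0\cdot H_1)$ are positive integers, and the second is independent of $k$. Apply Lemma~\ref{lem:siu} to $A=H_0$ and $B=H_{-k}+TH_1$ with $T>0$. Since $h_{n_i+1}/h_{n_i}\to0$, we obtain
\[
\rho(0,-k)\geq\frac{(H_{-k}^2)+2T(H_{-k}\cdot H_1)}{2(H_0\cdot H_{-k})+2T(H_0\cdot H_1)}.
\]
Letting $T\to\infty$ gives $\rho(0,-k)\geq1/(H_0\cdot H_1)$.
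\end{proof}

We can now prove the lower bound.

\begin{proof}[Proof of Theorem~\ref{main2}]
We are in Setting~\ref{setting} with $d=3$ and $\ell_2>0$. Fix $0<\eta<\ell_2$, and apply Lemma~\ref{lem:rec} with $r=2$. Note that
\begin{equation}\label{eq:gap}
\ell_3+\eta<-\ell_1<0<\ell_2-\eta.
\end{equation}
Call $j$ \emph{low} if $s_j\leq\ell_3+\eta$. If $j$ is not exceptional and $j-1$ is not low, then $s_j\geq\ell_2-\eta$, and in particular $j$ is not low.

\medskip
\emph{Step 1. The runs of consecutive low indices have bounded length.}

There is no infinite run, because $h\geq1$. Every maximal run begins at an exceptional index. If the lengths were unbounded, we could find maximal runs beginning at indices $j_i$, with lengths tending to infinity, such that the sequence $n_i=j_im$ is adapted. Then $V_0\subset Z$.

Choose a multiple $a\geq0$ of $m$ such that $\dim V_k$ is constant for $k\geq a$. For every positive multiple $k$ of $m$, Lemma~\ref{lem:visit}(2) gives
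\[
\frac{c}{\deg_1(f^k)}\leq\rho(a,a+k)\leq e^{(\ell_3+\eta)k}.
\]
For large $k$ this contradicts \eqref{eq:gap}.

Let $R$ be a bound for the lengths. For $j>R$, at least one of the indices $j-R-1,\dots,j-1$ is not low. Consequently,
\begin{equation}\label{eq:good}
s_j\geq\ell_2-\eta\quad\text{if $j>R$ and none of $j-R,\dots,j$ is exceptional.}
\end{equation}

\medskip
\emph{Step 2. The ratios $h_{n+1}/h_n$ are bounded away from zero.}

Otherwise there is an adapted sequence $(n_i)$ with $h_{n_i+1}/h_{n_i}\to0$. We may assume that $n_i=j_im+b$ for a fixed $b$ with $0\leq b<m$. By Lemma~\ref{lem:visit}(4), the $V_{-k}$ with $k\geq0$ are surfaces. They are pairwise distinct, so only finitely many lie in $Z$. Choose $t_0\geq1$ such that $V_{-b-tm}\not\subset Z$ for all $t\geq t_0$.

For each fixed $t\geq t_0$, the index $j_i-t$ is then non-exceptional for all large $i$. By \eqref{eq:good}, we have $s_{j_i-t}\geq\ell_2-\eta$ for all large $i$. Hence, for each fixed $t\geq t_0$ and all large $i$,
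\[
h_{n_i-b-tm}\leq e^{-(\ell_2-\eta)(t-t_0)m}\,h_{n_i-b-t_0m}.
\]
By Lemma~\ref{lem:visit}(1), the ratio $h_{n_i-b-t_0m}/h_{n_i}$ is bounded. Therefore $\rho(0,-b-tm)\to0$ as $t\to\infty$, which contradicts Lemma~\ref{lem:visit}(4).

\medskip
By Step~2, the $s_j$ are bounded below. By \eqref{eq:good}, they are at least $\ell_2-\eta$ outside a set of density zero. So \eqref{eq:average} gives $\log\la_f(x)\geq\ell_2-\eta$, and we let $\eta\to0$.
\end{proof}

\section{Divisors with slow degree growth}\label{sec:slow}

In this section we prove the dynamical Mordell--Lang property for a divisor whose backward images grow more slowly than $\lambda_1^k$. A pseudo-automorphism $f$ permutes the prime divisors, and we write $f^{-k}(V)$ for the strict transform of $V$.

\subsection{Quotients of dimension two}

The following lemma rests on an invariant set of divisorial valuations, a point of view developed by Cantat and de Cornulier \cite{CC19}.

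\begin{lemma}\label{lem:reg}
Let $f$ be a pseudo-automorphism of a normal complex projective threefold $X$. Let $F\subset\CC(X)$ be a subfield containing $\CC$, of transcendence degree one or two, with $f^*F=F$. Then $f$ induces an automorphism of some smooth projective model of $F$.
\end{lemma}

\begin{proof}
This is clear for curves, so let $Y$ be a smooth projective surface with function field $F$. Let $g$ be the induced birational self-map of $Y$. For a prime divisor $D$ on $X$, the restriction of $\operatorname{ord}_D$ to $F$ is either trivial or a multiple of a divisorial valuation. Let $\cD$ be the set of divisorial valuations of $F$ obtained in this way. Since $f$ permutes the prime divisors of $X$, the map $g$ permutes $\cD$.

Let $\pi\colon X'\to Y$ be a resolution of $X\dashrightarrow Y$. Only finitely many divisors of $X'$ are mapped to points. So after blowing up $Y$ and replacing $X'$, we may assume that every element of $\cD$ is a curve on $Y$. Every curve on $Y$ is dominated by a divisor of $X'$, and $X'\to X$ has finitely many exceptional divisors. Hence the set $\Delta$ of curves on $Y$ which are not in $\cD$ is finite.

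Put $N=\pi_*(L_0^2)$. For an irreducible curve $C\subset Y$, we have
\[
(N\cdot C)=(L_0^2\cdot\pi^*C)\geq0.
\]
This number is positive exactly when $\pi^{-1}(C)$ contains the strict transform of a prime divisor of $X$. As every element of $\cD$ is a curve on $Y$, this happens exactly when $C\in\cD$. Moreover, $|L_0|$ is base point free, so the non-zero class $N$ is represented by an effective cycle with no component in $\Delta$. Thus $(N^2)>0$. By the Hodge index theorem, the intersection matrix of $\Delta$ is negative definite.

By Grauert's criterion \cite[Theorem~III.2.1]{BHPV04}, the curves in $\Delta$ can be contracted to give a normal compact complex surface $\overline Y$. Its curves are precisely the elements of $\cD$. Let $\Gamma$ be the normalisation of the graph of $g$ in $\overline Y\times\overline Y$. Since $g$ permutes $\cD$, a curve on $\Gamma$ is contracted by one projection if and only if it is contracted by the other. No curve is contracted by both. So both projections are finite and bimeromorphic, and hence are isomorphisms.

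Thus $g$ is an automorphism of $\overline Y$, and it lifts to the minimal resolution of $\overline Y$. This resolution is obtained from $Y$ by contracting $(-1)$-curves, so it is projective.
\end{proof}

\subsection{Finiteness of visits}

We construct a quotient from a linear relation among divisors. This is the classical device of Darboux and Jouanolou, used for invariant hypersurfaces by Cantat \cite{Ca10}. Here the divisors are not periodic, and their degree growth is what makes the quotient lower-dimensional.

\begin{proposition}\label{prop:slow}
Let $f$ be a pseudo-automorphism of a normal projective threefold $X$. Let $x\in X_f(\Qb)$ have Zariski dense orbit, and suppose that $f$ is a local isomorphism at every $x_n=f^n(x)$. If $V$ is a prime divisor with
\begin{equation}\label{eq:slow}
\limsup_{k\to\infty}\bigl(\deg f^{-k}(V)\bigr)^{1/k}<\lambda_1(f),
\end{equation}
then $x_n\in V$ for only finitely many $n$.
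\end{proposition}

\begin{proof}
Suppose that $x_n\in V$ for infinitely many $n$. By \eqref{eq:ap}, the divisors $D_k=f^{-k}(V)$ with $k\geq0$ are pairwise distinct.

Choose a number field $K$ over which $X$, $f$ and $V$ are defined. The divisor class group of $X$ over $K$ is a quotient of the Picard group of a resolution over $K$. So it is finitely generated, by the Mordell--Weil and N\'eron--Severi theorems \cite[Chapter~6]{La83}. All $D_k$ are defined over $K$. Hence there is a non-constant rational function $\varphi$ with
\[
\divi\varphi=\sum_{j=0}^Ja_jD_j,\qquad a_j\in\ZZ.
\]
Put $\varphi_k=\varphi\circ f^k$. As $f$ is a pseudo-automorphism, $\divi\varphi_k=\sum_ja_jD_{j+k}$. Let $M_k$ be the pull-back of $\mathcal O_{\PP^1}(1)$ by $\varphi_k$, taken on a model where $\varphi_k$ is a morphism. Then $(M_k\cdot L_0^2)$ is the degree of the polar divisor of $\varphi_k$ on $X$, so
\begin{equation}\label{eq:Mk}
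(M_k\cdot L_0^2)\leq\sum_j|a_j|\deg D_{j+k}.
\end{equation}

We claim that no three of the functions $\varphi_k$ with $k\geq0$ are algebraically independent. If $\varphi_{k_1},\varphi_{k_2},\varphi_{k_3}$ were, then $M=M_{k_1}+M_{k_2}+M_{k_3}$ would be big, and so would $qM-L_0$ for some $q>0$. Pulling back by $f^k$ and intersecting with $L_0^2$, we would get
\[
\deg_1(f^k)\leq q\sum_{i=1}^3(M_{k_i+k}\cdot L_0^2)\quad\text{for all }k\geq0.
\]
Together with \eqref{eq:Mk}, this contradicts \eqref{eq:slow}.

Extend scalars to $\CC$, and let $F$ be the algebraic closure of $\CC(\varphi_0,\varphi_1,\dots)$ in $\CC(X)$. It has transcendence degree one or two, and $f^*F\subset F$. The field $f^*F$ has the same transcendence degree and is also algebraically closed in $\CC(X)$, so $f^*F=F$. By Lemma~\ref{lem:reg}, there are a smooth projective model $Y$ of $F$ and an automorphism $g$ of $Y$ such that $\pi\colon X\dashrightarrow Y$ satisfies $\pi\circ f=g\circ\pi$.

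Since the orbit is dense, $\pi$ is defined at some $x_n$. Since $g$ is an automorphism and $f$ is a local isomorphism along the orbit, $\pi$ is then defined at every $x_n$, and $\pi(x_n)=g^n(\pi(x))$.

Choose $j$ with $a_j\neq0$. The function $\varphi\in F$ has a zero or a pole along $D_j$, so the closure $Z$ of $\pi(D_j)$ is a proper subset of $Y$. If $n\geq j$ and $x_n\in V$, then $x_{n-j}\in D_j$. Thus $g^n(\pi(x))\in Z$ for infinitely many $n$. By Theorem~\ref{thm:bgt}(2), this holds along an infinite arithmetic progression, which contradicts \eqref{eq:ap}.
\end{proof}

\section{Arithmetic degrees of pseudo-automorphisms}\label{sec:compute}

In this section we combine the preceding results to prove Theorem~\ref{main1}.

\subsection{A dichotomy for dense orbits}

We treat surfaces together with threefolds, because they occur as orbit closures.

\begin{proposition}\label{prop:dich}
In Setting~\ref{setting}, suppose that $f$ is a local isomorphism at every $x_n$. Suppose also that either $d=2$, or $X$ is a normal threefold and $f$ is a pseudo-automorphism. Then
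\[
\la_f(x)\geq\lambda_1\qquad\text{or}\qquad\ua_f(x)\leq\lambda_2/\lambda_1.
\]
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:upper}, we may assume that $\ell_1>\ell_2$. Then $\ell_1>0$. Fix $\eta>0$ such that $\ell_1-\eta>\max\{0,\ell_2+\eta\}$. It is enough to show that
\[
\log\la_f(x)\geq\ell_1-\eta\qquad\text{or}\qquad\log\ua_f(x)\leq\ell_2+\eta,
\]
since one of these alternatives then holds for arbitrarily small $\eta$.

Apply Lemma~\ref{lem:rec} with $r=1$, and call $j$ \emph{fast} if $s_j\geq\ell_1-\eta$. If all large $j$ are fast, the first alternative follows from \eqref{eq:average}. So assume that every maximal run of fast indices is finite. The index following such a run is exceptional.

We claim that these runs have bounded length. Otherwise we can find maximal runs ending at indices $j_i-1$, with lengths tending to infinity, such that the sequence $n_i=j_im$ is adapted. Then $V_0\subset Z$, and
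\[
\rho(0,-k)\leq e^{-(\ell_1-\eta)k}
\]
for every positive multiple $k$ of $m$. The maps $V_{-k}\dashrightarrow V_0$ are birational, because $f$ is a local isomorphism along the orbit. By Lemma~\ref{lem:visit}(3), $V_0$ cannot be a curve. So $d=3$, the subvariety $V_0$ is a surface, and for the same values of $k$,
\[
\deg f^{-k}(V_0)=\deg V_{-k}\leq c^{-1}e^{-(\ell_1-\eta)k}\deg_2(f^k)=e^{(\ell_2+\eta)k+o(k)}.
\]
Since $\ell_2+\eta<\ell_1$, the divisor $V_0$ satisfies \eqref{eq:slow} for the pseudo-automorphism $f^m$. The $f^m$-orbit of $x$ is Zariski dense by \eqref{eq:ap}, and infinitely many of its points lie in $V_0$. This contradicts Proposition~\ref{prop:slow} and proves the claim.

Let $R$ be a bound for the lengths. If $s_j>\ell_2+\eta$, then one of $j+1,\dots,j+R+1$ is exceptional, for otherwise all of them would be fast. Hence $s_j\leq\ell_2+\eta$ outside a set of density zero. As the $s_j$ are bounded above, \eqref{eq:average} gives the second alternative.
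\end{proof}

\subsection{Computation of arithmetic degrees}

We first record two standard consequences of $\QQ$-factoriality.

\begin{lemma}\label{lem:Qfact}
Let $f$ be a pseudo-automorphism of a normal $\QQ$-factorial projective threefold $X$.
\begin{enumerate}
\item The map $f$ is a local isomorphism wherever it is defined.
\item The numbers $\lambda_1(f)$ and $\lambda_2(f)$ are algebraic units.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The exceptional locus of a birational morphism to a normal $\QQ$-factorial variety is a union of contracted divisors; see \cite[1.40]{De01}. Apply this to $f$ on its domain.

(2) The map $f^*$ on $N^1(X)_\RR$ satisfies $(f^k)^*=(f^*)^k$. It preserves the pseudo-effective cone, and it is an automorphism of the lattice of classes of Weil divisors. We have $\deg_1(f^k)=((f^*)^kL\cdot L^2)$. Here $L$ lies in the interior of the cone, and $L^2$ is positive on every non-zero class in the cone. So $\lambda_1(f)$ is the spectral radius of $f^*$. It is an eigenvalue by the Perron--Frobenius theorem for cones, and therefore a unit. Finally, $\lambda_2(f)=\lambda_1(f^{-1})$.
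\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
By Lemma~\ref{lem:Qfact}(1), $f$ is a local isomorphism at every $x_n=f^n(x)$.

Suppose first that the orbit is Zariski dense, and apply Proposition~\ref{prop:dich}. If $\la_f(x)\geq\lambda_1$, then $\alpha_f(x)=\lambda_1$ by Lemma~\ref{lem:upper}. Otherwise
\[
1\leq\la_f(x)\leq\ua_f(x)\leq\lambda_2/\lambda_1.
\]
Then $\alpha_f(x)=\lambda_2/\lambda_1$: this is immediate if $\lambda_1=\lambda_2$, and it follows from Theorem~\ref{main2} if $\lambda_1<\lambda_2$. Both possible values are algebraic integers by Lemma~\ref{lem:Qfact}(2).

Now suppose that the orbit is not Zariski dense. If it is finite, then $\alpha_f(x)=1$, so assume that it is infinite. Choose $a\geq0$ and $r\geq1$ such that the closure $W$ of $\{x_{a+rj}\mid j\geq0\}$ is minimal with respect to inclusion. By minimality, the points indexed by any infinite subprogression are dense in $W$. In particular $f^r$ maps $W$ dominantly to itself, so it permutes the irreducible components of $W$. Some power of $f^r$ preserves a component containing $x_a$, and minimality shows that $W$ is irreducible.

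Thus $W$ is a curve or a surface. The map $g=f^r|_W$ is birational, the $g$-orbit of $x_a$ is Zariski dense in $W$, and $g$ is a local isomorphism along this orbit.

If $\lambda_1(g)=1$, which includes the case of a curve, then $\alpha_g(x_a)=1$ by Lemma~\ref{lem:upper}. If $\lambda_1(g)>1$, then $W$ is a surface and $\lambda_2(g)/\lambda_1(g)<1$. So the second alternative of Proposition~\ref{prop:dich} is impossible, and Lemma~\ref{lem:upper} gives $\alpha_g(x_a)=\lambda_1(g)$. In both cases, \eqref{eq:trivial} shows that $\alpha_f(x)$ exists and that
\[
\alpha_f(x)=\lambda_1(g)^{1/r}.
\]
The first dynamical degree of a birational self-map of a surface is an algebraic integer by \cite{DF01}. Hence so is $\alpha_f(x)$.
\end{proof}

\end{document}
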